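\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\numberwithin{equation}{section}

\title{Statistical bounds for SDP estimators: short proofs of the fixed point theorem and of exact recovery in signed clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Chr\'etien, Cucuringu, Lecu\'e and Neirac bounds the excess risk of a Semi-Definite Programming (SDP) estimator by a complexity fixed point. We prove it in a few lines, with no case distinction, and with the best possible constant in the fixed point equation.

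We then treat its principal application, exact recovery in signed clustering. That statement is false as printed in the 2020 preprint, as we show by two examples. We prove a corrected version, with explicit constants, using no concentration result other than the scalar Bernstein inequality. The random matrix estimate needed in earlier proofs is obtained from Cauchy--Schwarz and the fact that the degrees of a graph add up to twice its number of edges.
\end{abstract}

\tableofcontents

\section{Introduction}
An SDP estimator maximizes a random linear form over a set of matrices. Chr\'etien, Cucuringu, Lecu\'e and Neirac \cite{CCLN} showed that a single fixed point controls its statistical performance, and they applied this principle to several problems on graphs. This note simplifies the proofs of the principle and of its most demanding application. All statement numbers and corrections refer to the arXiv version of \cite{CCLN} dated April 2020; we have not compared it with the journal version.

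\subsection{Historical background}
\paragraph{Localization.} Moving an empirical minimizer towards the oracle until it enters a small neighborhood is a classical device, found for instance in the work of van de Geer \cite{vdG} and of Bartlett and Mendelson \cite{BM}. It underlies the proof in \cite{CCLN}, whose results were extended to other estimators in \cite{LN}. It underlies our proof as well.

\paragraph{Exact recovery.} For block models with many communities, exact recovery by convex programming is proved either with a dual certificate (see the survey \cite{LCX}) or by a primal argument. The shortest argument we know is the primal one of Chen and Xu \cite{CX}. Fei and Chen \cite{FC} refined it to obtain error rates, and \cite{CCLN} follows their refinement. These proofs import a bound on the operator norm of the noise, such as those of Feige and Ofek \cite{FO} or Bandeira and van Handel \cite{BvH}. This is the deep step. The matrix Bernstein inequality does not replace it, because it loses a factor $\sqrt{\log n}$ in the leading term.

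\paragraph{Moments of random matrices.} Trace moments can be bounded by letting the matrix act, by multiplication, on polynomials of low degree in its entries. This point of view is developed by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}, and a related one is used by Heidary \cite{Hei}. Section~\ref{sec:norm} is an elementary instance of it.

\subsection{Mathematical formulation of the problem}
Let $A$ be an integrable random matrix and $\cC$ a set of matrices of the same size. The oracle and its estimator are
\[
Z^*\in\argmax_{Z\in\cC}\inr{\E A,Z},\qquad \hat Z\in\argmax_{Z\in\cC}\inr{A,Z},
\]
where $\hat Z$ is any measurable choice of maximizer. The noise and the excess risk are
\[
W=A-\E A,\qquad \cE(Z)=\inr{\E A,Z^*-Z}.
\]
Section~\ref{sec:general} is valid in any Euclidean space, and so covers Hermitian matrices. We write $\norm{\cdot}_1$ and $\norm{\cdot}_\infty$ for the entrywise norms, $\op{\cdot}$ for the operator norm, and $J$ for the all-ones matrix.

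\subsection{Goal of the paper}
Our first goal is the main theorem of \cite{CCLN}, their Theorem~1, at full strength. The original proof has two cases. When the fixed point is positive, it uses that the infimum defining it is attained. When the fixed point is zero, it proves a monotonicity property of the localized process and intersects a decreasing sequence of events. We pass to the limit in the distribution function of $\cE(\hat Z)$, and all of these steps disappear. The gain is real but modest, as the original proof was not long.

The gain is larger for signed clustering, their Theorem~3. The proof in \cite{CCLN} uses order statistics, symmetrization, the theorem of \cite{BvH} and concentration for convex Lipschitz functions. We use none of these. Compared with \cite{CX}, we keep the short deterministic step and replace the imported norm bound by a direct half-page proof. We cannot prove that theorem as printed, since it is false. Section~\ref{sec:signed} says exactly what has to change.

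\section{Main general result for SDP estimators}\label{sec:general}
The following two notions are those of \cite{CCLN}.

\begin{Definition}
The set $\cC$ is star-shaped in $Z^*$ if it contains the segment $[Z^*,Z]$ for every $Z\in\cC$.
\end{Definition}

\begin{Definition}
For $r>0$ let $\phi(r)=\sup\{\inr{W,Z-Z^*}:Z\in\cC,\ \cE(Z)\le r\}$. For $0<\Delta<1$, the complexity fixed point is
\begin{equation}\label{eq:fp}
r^*(\Delta)=\inf\big\{r>0:\ \bP[\phi(r)\le r/2]\ge1-\Delta\big\}.
\end{equation}
\end{Definition}

\begin{Theorem}[Theorem~1 of \cite{CCLN}]\label{thm:main}
Let $\cC$ be star-shaped in $Z^*$ and $0<\Delta<1$. Then $\cE(\hat Z)\le r^*(\Delta)$ with probability at least $1-\Delta$. This remains true if ``$\phi(r)\le r/2$'' is relaxed to ``$\phi(r)<r$'' in \eqref{eq:fp}.
\end{Theorem}

\begin{proof}
Every $Z\in[Z^*,\hat Z]$ lies in $\cC$ and satisfies $\inr{A,Z-Z^*}\ge0$, that is,
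\begin{equation}\label{eq:segment}
\inr{W,Z-Z^*}\ge\cE(Z).
\end{equation}
If $\cE(\hat Z)>r>0$, some point of this segment has $\cE(Z)=r$, so $\phi(r)\ge r$. Hence
\[
F(r):=\bP[\cE(\hat Z)\le r]\ \ge\ \bP[\phi(r)<r]\qquad\text{for all }r>0.
\]
Thus $F\ge1-\Delta$ on the set in \eqref{eq:fp}, in either version. A distribution function is right-continuous, so $F\ge1-\Delta$ at the infimum of that set too. (If the set is empty, there is nothing to prove.)
\end{proof}

The condition cannot be relaxed further to ``$\phi(r)\le r$''. Take $\cC=[0,1]$ and $A$ uniform on $\{-2,0\}$, with $\hat Z=1$ when $A=0$. Then $Z^*=0$ and $\phi(r)\le r$ for all $r$, yet $\cE(\hat Z)=1$ with probability $1/2$.

Inequality \eqref{eq:segment} also yields the two variants with a curvature function $G$ (Corollary~1 and Theorem~2 of \cite{CCLN}). Put $g(Z)=G(Z^*-Z)$. Define $\phi_G$ and $r^*_G(\Delta)$ as above, with the constraint $g(Z)\le r$ in place of $\cE(Z)\le r$ and with the factor $1/2$.

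\begin{Corollary}
Let $\cC$ be star-shaped in $Z^*$ and suppose that $r=r_G^*(\Delta)\in(0,\infty)$.
\begin{itemize}
\item[(a)] If $g\le\cE$ on $\cC\cap\{\cE\le r\}$, then $g(\hat Z)\le\cE(\hat Z)\le r$ with probability at least $1-\Delta$.
\item[(b)] If $G$ is continuous, $G(0)=0$ and $g\le\cE$ on $\cC\cap\{g\le r\}$, then $g(\hat Z)\le r$ with probability at least $1-\Delta$.
\end{itemize}
If $r_G^*(\Delta)=0$, the same conclusions hold provided $g\le\cE$ is assumed up to some positive radius.
\end{Corollary}

\begin{proof}
Choose $r'\in[r,2r)$ with $\bP[\phi_G(r')\le r'/2]\ge1-\Delta$. On this event, \eqref{eq:segment} forbids any $Z\in[Z^*,\hat Z]$ with $g(Z)\le r\le\cE(Z)$. If the conclusion failed, the segment would contain a point with $\cE(Z)=r$ in case (a), or with $g(Z)=r$ in case (b), and this point is forbidden. If $r_G^*(\Delta)=0$, run the argument with arbitrarily small admissible radii $r=r'$ and use right-continuity.
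\end{proof}

The proviso at radius zero is absent from \cite{CCLN}. It is needed, as the example above shows with $G(z)=2|z|$ and $\Delta<1/2$.

\section{Application to signed clustering}\label{sec:signed}
\subsection{The signed stochastic block model}
There are $n\ge2$ nodes, split into nonempty communities $N_1,\dots,N_K$ of sizes $l_1,\dots,l_K$. Let $l=\min_kl_k$, and write $i\sim j$ when $i$ and $j$ share a community. Fix $0\le q<1/2<p\le1$ and $0<\delta<1$.

The matrix $A$ is symmetric, with unit diagonal and independent entries above the diagonal. Each such entry is $0$ with probability $1-\delta$ and is a random sign otherwise. The sign is positive with probability $p$ if $i\sim j$, and with probability $q$ if not. The target is the matrix $Z^*_{ij}=\mathbf 1\{i\sim j\}$. With $\alpha=\delta(p+q-1)$, the estimator is
\begin{equation}\label{eq:sdp}
\hat Z\in\argmax_{Z\in\cC}\inr{A-\alpha J,Z},\qquad
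\cC=\{Z\succeq0:\ 0\le Z_{ij}\le1,\ Z_{ii}=1\}.
\end{equation}
As in \cite{CCLN}, set
\[
\theta=\delta(p-q),\qquad
\rho=\delta\max\{1-\delta(2p-1)^2,\,1-\delta(2q-1)^2\},\qquad
\nu=\max\{2p-1,\,1-2q\}.
\]
The noise $W=A-\E A$ has zero diagonal. Its entries are bounded by $2$ and have variance at most $\rho$. Note that $\delta(1-\delta)\le\rho\le\delta$.

\subsection{Main result for the recovery of the cluster matrix}
\begin{Theorem}\label{thm:signed}
Let $t\ge\log(2eKn)$ and assume that
\begin{equation}\label{eq:cond}
\theta l\ \ge\ 6\sqrt{\rho n}+6\sqrt{\rho lt}+30t.
\end{equation}
Then, with probability at least $1-e^{-t}$, $Z^*$ is the only solution of \eqref{eq:sdp}.
\end{Theorem}

For communities of comparable sizes this takes the following form.

\begin{Corollary}\label{cor:signed}
Assume that $l\ge n/(c_1K)$, and let $c=(200c_1)^2$. If
\begin{equation}\label{eq:new}
(p-q)^2n\delta\ge cK^2\qquad\text{and}\qquad c\,\frac{K\log(2eKn)}{n}\le\frac{\theta^2}{\rho},
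\end{equation}
then $\hat Z=Z^*$ with probability at least $1-1/(2eKn)$.
\end{Corollary}

These conditions have the same form as those of \cite{CX,FC} for unsigned graphs. Theorem~3 of \cite{CCLN} asserts exact recovery for communities of comparable sizes, with probability at least $1-e^{-\delta\nu n}-3/(2eKn)$, under
\begin{equation}\label{eq:old}
n\nu\delta\ge\log n,\qquad (p-q)^2n\delta\ge c_0K^2\nu,\qquad
\frac{K\log(2eKn)}{n}\le\max\Big(\frac{\theta^2}{\rho},\frac{9\rho}{32}\Big).
\end{equation}
The proof given there uses both terms of the maximum, so a minimum was presumably meant. Even with a minimum, two changes are unavoidable: the factor $\nu$ in the second condition must go, and the third condition needs a constant. Section~\ref{sec:examples} gives a counterexample for each.

Corollary~\ref{cor:signed} makes these two changes. It also dispenses with the first condition and with the term $9\rho/32$, and it improves the probability. Since $\theta^2/\rho\ge\rho\nu^2/4$, it gives the printed statement up to constants whenever $\nu$ is bounded away from zero.

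\section{Proofs of Theorem~\ref{thm:signed} and Corollary~\ref{cor:signed} (signed clustering)}
Throughout, $Z\in\cC$ and $D=Z-Z^*$. The matrix $D$ has zero diagonal.

\subsection{Curvature of the objective function}
For $i\ne j$, the number $\E A_{ij}-\alpha$ equals $\theta$ if $i\sim j$ and $-\theta$ otherwise. We have $D_{ij}\le0$ in the first case and $D_{ij}\ge0$ in the second. This gives the curvature identity of \cite{CCLN}:
\begin{equation}\label{eq:curv}
\inr{\E A-\alpha J,D}=-\theta\norm{D}_1 .
\end{equation}

\subsection{Control of the noise}
Let $P$ be the orthogonal projection that averages over communities. Thus $P_{ij}=1/l_k$ for $i,j\in N_k$, and $P_{ij}=0$ for $i\not\sim j$. The next inequality is essentially that of \cite{CX}, with the trace computation of \cite{FC}.

\begin{Proposition}\label{prop:det}
For all $Z\in\cC$, \ $\inr{W,D}\le\big(3\norm{PW}_\infty+\op{W}/l\big)\norm{D}_1$.
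\end{Proposition}

\begin{proof}
With $Q=I-P$, write $W=(PW+WP-PWP)+QWQ$. Each entry of $WP$ or $PWP$ is an entry of $PW$ or an average of such entries. So the bracket contributes at most $3\norm{PW}_\infty\norm{D}_1$. Since $QZ^*=0$, we have $QDQ=QZQ\succeq0$. Using $\Tr D=0$, we get
\[
\inr{QWQ,D}=\inr{W,QDQ}\le\op{W}\Tr(QDQ)=-\op{W}\inr{P,D}\le\op{W}\norm{D}_1/l.\qedhere
\]
\end{proof}

The operator norm is handled by the following bound, proved in Section~\ref{sec:norm}.

\begin{Proposition}\label{prop:norm}
Let $W$ be a symmetric $n\times n$ matrix with zero diagonal. Suppose that its entries above the diagonal are independent and centered, with $|W_{ij}|\le b$ and $\E W_{ij}^2\le\rho$. For an integer $m\ge1$, put $\Lambda=2\sqrt{\rho(n+2m)}+bm$. Then
\[
\E\Tr W^{2m}\le n\Lambda^{2m},\qquad\text{and hence}\qquad \bP[\op{W}>e\Lambda]\le ne^{-2m}.
\]
\end{Proposition}

With $m\approx\log n$, the additive term is of order $\log n$, whereas \cite{BvH} obtains $\sqrt{\log n}$. This costs nothing here, because the bound on $\norm{PW}_\infty$ already contributes such a term.

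\subsection{End of the proofs}
We use Bernstein's inequality \cite[Chapter~2]{BLM}: if $Y_i$ are independent and centered, with $|Y_i|\le b$ and $\sum_i\E Y_i^2\le v$, then for all $y>0$,
\[
\bP\Big[\big|\textstyle\sum_iY_i\big|>\sqrt{2vy}+2by/3\Big]\le2e^{-y}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
The entries of $PW$ are the $Kn$ averages $l_k^{-1}\sum_{i\in N_k}W_{ij}$. By Bernstein's inequality with $b=2$ and $y=2t$, outside an event of probability $2Kne^{-2t}$,
\[
3l\norm{PW}_\infty\le6\sqrt{\rho lt}+8t.
\]
Next apply Proposition~\ref{prop:norm} with $b=2$ and $m=\lceil t\rceil$. Here $m\le3t/2$, because $t>2$. Outside an event of probability $ne^{-2t}$,
\[
\op{W}\le e\,(2\sqrt{\rho n}+5m)\le6\sqrt{\rho n}+21t.
\]
The two exceptional events have total probability at most $3Kne^{-2t}\le e^{-t}$. Outside them, \eqref{eq:cond} gives $3\norm{PW}_\infty+\op{W}/l<\theta$. By \eqref{eq:curv} and Proposition~\ref{prop:det}, every $Z\ne Z^*$ in $\cC$ then satisfies $\inr{A-\alpha J,Z-Z^*}<0$.
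\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:signed}]
Take $t=\log(2eKn)$, and note that $c_1\ge1$. The two conditions \eqref{eq:new} give
\[
\theta l\ge200\sqrt{\delta n}\ge200\sqrt{\rho n}\qquad\text{and}\qquad\theta^2l\ge200^2\rho t .
\]
The second inequality is the same as $\theta l\ge200\sqrt{\rho lt}$. We also have $\theta l\ge35t$. Indeed, if $\delta\le1/2$, then $\rho\ge\delta/2\ge\theta/2$ and the second inequality applies. If $\delta>1/2$, the first one applies, since $t\le\log(2en^2)\le4\sqrt n$. Now \eqref{eq:cond} follows from $12/200+30/35<1$.
\end{proof}

\section{Annex~1: proof of Proposition~\ref{prop:norm} (operator norm)}\label{sec:norm}
\paragraph{Reduction to a quadratic form.} Index the entries of $W$ by the edges $a=ij$ of the complete graph, and let $\E_a$ denote integration in the variable $W_a$. For a set $S$ of edges, let $V_S$ be the space of square integrable functions of $(W_a)_{a\in S}$ that are annihilated by $\E_a$ for every $a\in S$. These spaces are mutually orthogonal. Expanding $\prod_{a\in T}(\E_a+(1-\E_a))$ shows that a function of $(W_a)_{a\in T}$ lies in $\bigoplus_{S\subset T}V_S$. This is Hoeffding's decomposition.

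Equip random vectors in $\mathbb R^n$ with the inner product $\E f^\top f'$. Let $H$ be the subspace of those whose coordinates lie in $\bigoplus_{|S|\le m}V_S$, and let $\Pi$ be the orthogonal projection onto $H$. If $u_i$ is a standard basis vector, then $W^ku_i\in H$ for all $k\le m$. Therefore $W^mu_i=(\Pi W\Pi)^mu_i$. Moreover, $\E\Tr W^{2m}=\sum_i\E\norm{W^mu_i}_2^2$, and $\Pi W\Pi$ is self-adjoint. So it is enough to prove that
\[
|\E f^\top Wf|\le\Lambda\qquad\text{for every }f\in H\text{ of norm one.}
\]

\paragraph{Expansion.} Write $f_i=\sum_{|S|\le m}f_{S,i}$ with $f_{S,i}\in V_S$. Put $x_{S,i}=\norm{f_{S,i}}_{L^2}$, so that $\sum_{S,i}x_{S,i}^2=1$.

Fix an edge $a=ij$ and consider $\E[W_af_{S,i}f_{T,j}]$. It vanishes if $a$ lies in neither $S$ nor $T$. It also vanishes if some other edge lies in exactly one of them. Two cases remain.
\begin{itemize}
\item If $S=T\ni a$, its modulus is at most $b\,x_{S,i}x_{S,j}$.
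\item If $S$ and $T$ differ exactly by $a$, then $W_a$ is independent of one of the two factors. By Cauchy--Schwarz, the modulus is at most $\sqrt\rho\,x_{S,i}x_{T,j}$.
\end{itemize}
Let $\sum'$ denote summation over the ordered triples $(S,i,j)$ with $|S|\le m$ and $ij\in S$. We obtain
\begin{equation}\label{eq:form}
|\E f^\top Wf|\le2\sqrt\rho\,\sum\nolimits'x_{S\setminus ij,\,i}\;x_{S,j}+b\sum\nolimits'x_{S,i}\,x_{S,j}.
\end{equation}

\paragraph{Counting degrees.} Let $d_S(j)\le m$ be the degree of $j$ in the graph $S$. By symmetry in $i$ and $j$, the last sum in \eqref{eq:form} is at most $\sum_{S,j}d_S(j)x_{S,j}^2\le m$. For the first sum, Cauchy--Schwarz gives
\[
\Big(\sum\nolimits'x_{S\setminus ij,\,i}\;x_{S,j}\Big)^2
\le\Big(\sum\nolimits'\frac{x_{S,j}^2}{d_S(j)}\Big)\Big(\sum\nolimits'd_S(j)\,x_{S\setminus ij,\,i}^2\Big).
\]
The first factor is at most $1$, because each pair $(S,j)$ occurs with exactly $d_S(j)$ values of $i$. Substituting $T=S\setminus ij$, the second factor is at most
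\[
\sum_{T,i}x_{T,i}^2\sum_{j=1}^n\big(1+d_T(j)\big)=\sum_{T,i}x_{T,i}^2\,\big(n+2|T|\big)\le n+2m.
\]
So \eqref{eq:form} is at most $\Lambda$, which proves the moment bound. The tail bound follows from $\op{W}^{2m}\le\Tr W^{2m}$ and Markov's inequality.\qed

\section{Annex~2: two counterexamples in signed clustering}\label{sec:examples}
Both examples satisfy \eqref{eq:old} for large $n$, even with a minimum in place of the maximum. In both, the probability promised in \cite{CCLN} tends to one. Yet, with probability tending to one, $Z^*$ does not solve \eqref{eq:sdp}.

\subsection{The factor $\nu$ must be removed}
This example is an instance of the spectral barrier described in \cite{CX}. For a large integer $h$, take $K=h^2$ communities of size $l=h^5$, so that $n=h^7$. Let
\[
\delta=\tfrac12,\qquad p=\tfrac12(1+h^{-2}),\qquad q=\tfrac12(1-h^{-2}).
\]
Then $\alpha=0$, $\nu=p-q=h^{-2}$ and $\rho\to1/2$. Up to constants, the conditions \eqref{eq:old} read $h^5\ge\log h$, $h^3\ge h^2$ and $h^{-5}\log h\le h^{-4}$. So they hold for large $h$, whatever constants are inserted.

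Let $A^+$ be the adjacency matrix of the positive edges, with zero diagonal. Then
\[
\E A^+=\delta\big(qJ+(p-q)Z^*-pI\big)\succeq-I.
\]
Apply Proposition~\ref{prop:norm} with $b=\rho=1$ and $m=\lceil\log n\rceil$. With probability tending to one, $\op{A^+-\E A^+}\le6\sqrt n$, and then $Z=I+A^+/(7\sqrt n)$ belongs to $\cC$. By the law of large numbers,
\[
\inr{A,Z-I}=\frac{\norm{A^+}_1}{7\sqrt n}=(1+o_{\bP}(1))\,\frac{h^{21/2}}{28}.
\]
On the other hand, $\inr{A,Z^*-I}$ has mean at most $h^{10}/2$ and variance at most $2h^{12}$. Hence $\inr{A,Z}>\inr{A,Z^*}$ with probability tending to one.

The factor $\nu$ enters \cite{CCLN} in Section~8.3. There, the second moment of the symmetrized entry $\pm A_{ij}$ is taken to be $|\E A_{ij}|\le\delta\nu$, whereas it equals $\delta$.

\subsection{The third condition needs a constant}
Take two communities of sizes $n/10$ and $9n/10$, with $p=1$, $q=1/4$ and $\delta=8(\log n)/n$. Then $\nu=1$, and the first two conditions of \eqref{eq:old} hold for large $n$. So does the third, since in units of $(\log n)/n$ its left side tends to $2$, while $\theta^2/\rho$ tends to $9/2$ and $9\rho/32$ tends to $9/4$.

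The observed pairs inside the small community form an Erd\H{o}s--R\'enyi graph on $n/10$ nodes, with mean degree asymptotic to $0.8\log n$. This is below the threshold for isolated nodes \cite{ER}, so there is one with probability tending to one. Making that node a community of its own gives another matrix of $\cC$, and raises the objective by $2\alpha(n/10-1)>0$.

\section{Conclusions}
The fixed point theorem needs only inequality \eqref{eq:segment} and the right-continuity of a distribution function. In signed clustering, the noise is bounded by a multiple of the excess risk on all of $\cC$, so exact recovery needs no localization at all. Its one non-scalar probabilistic ingredient, Proposition~\ref{prop:norm}, is stated for general bounded independent entries and can be reused for other block models.

\end{document}
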